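\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{reconstruction}[thm]{Reconstruction}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ISOM}{\mathbf{Isom}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bb}{\blacklozenge}
\newcommand{\bc}{\lozenge}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Schb}[1]{\Sch_{\bb/#1}}
\newcommand{\Schc}[1]{\Sch_{\bc/#1}}
\newcommand{\red}{\mathrm{red}}
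\newcommand{\qcpt}{\mathrm{qcpt}}
\newcommand{\qsep}{\mathrm{qsep}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\uU}{\mathbf{U}}
\newcommand{\uV}{\mathbf{V}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\isom}{\xrightarrow{\sim}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Reconstruction via the Affine Line]{Reconstruction of Schemes from Categories of Reduced Schemes via the Affine Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a scheme, and let $\Schb{S}$ be the category of $S$-schemes subject to a chosen set $\bb$ of the conditions ``reduced'', ``quasi-compact'', ``quasi-separated'' and ``separated''. Yuji proved that a locally Noetherian normal $S$ can be rebuilt functorially from the abstract category $\Schb{S}$. We give a short, self-contained proof of this theorem. Closed sets are detected by a convergent sequence, and the affine line is singled out among ring objects by three elementary conditions. The argument needs neither the Noetherian hypothesis nor normality. It applies to every reduced quasi-separated scheme, and it also yields van Dobben de Bruyn's theorem on the category of all $S$-schemes.
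\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix two Grothendieck universes $\uU\in\uV$. Schemes are $\uU$-small unless we say otherwise. For a scheme $S$ and a subset
\[
\bb\subset\{\red,\qcpt,\qsep,\sep\},
\]
let $\Schb{S}$ denote the full subcategory of the category $\Sch_{/S}$ of $S$-schemes whose objects have the properties listed in $\bb$. The four labels stand for being reduced, and for being quasi-compact, quasi-separated or separated over $S$. Since $\sep$ implies $\qsep$, we always assume that $\bb$ contains at most one of these two. The symbol $\bc$ denotes a second subset of the same kind.

Our subject is the recovery of $S$ from $\Schb{S}$, viewed as an abstract category. Mochizuki \cite{Mzk04} treated the analogous problem for schemes of finite type over a locally Noetherian base, and van Dobben de Bruyn \cite{vDdB19} treated the case $\bb=\emptyset$ over any base. Both arguments use non-reduced test schemes. Yuji \cite{Yuj22a} allowed every $\bb$, for a locally Noetherian normal base, and later built on this to treat log schemes \cite{Yuj22b}. The proof in \cite{Yuj22a} characterizes in turn local domains, valuation rings, closed immersions, morphisms of finite presentation, proper morphisms and the projective line. Its last step uses ring schemes over discrete valuation rings and algebraic spaces constructed from the Hilbert functor. We give a proof that needs none of these characterizations or tools.

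Call the pair $(S,\bb)$ \emph{admissible} if $S$ is reduced in case $\red\in\bb$, and quasi-separated in case $\qcpt\in\bb$. We regard the set $\Isom(S,T)$ of isomorphisms of schemes as a discrete category, and $\ISOM(-,-)$ denotes the category of equivalences and natural isomorphisms between two categories. We prove the following.

\begin{thmA}\label{thmA}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Reconstruction \ref{rec:sch})} There is a category-theoretic algorithm, the same for all admissible pairs $(S,\bb)$, that produces from $\Schb{S}$
\begin{enumerate}[label=\textup{(\alph*)}]
\item a $\uV$-small scheme $X_{\uV}$ for every object $X$, and
\item a morphism $f_{\uV}\colon X_{\uV}\to Y_{\uV}$ for every morphism $f\colon X\to Y$.
\end{enumerate}
These come with isomorphisms $\eta_X\colon X_{\uV}\isom X$ satisfying $\eta_Y\circ f_{\uV}=f\circ\eta_X$.
\item \textup{(Corollary \ref{cor:labels})} If $S$ and $T$ are non-empty quasi-separated schemes and $\Schb{S}$ is equivalent to $\Schc{T}$, then $\bb=\bc$.
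\item \textup{(Theorem \ref{thm:main})} If $(S,\bb)$ and $(T,\bb)$ are admissible, then
\[
\Isom(S,T)\to\ISOM(\Schb{T},\Schb{S}),\qquad f\mapsto f^*,
\]
is an equivalence of categories.
\end{enumerate}
\end{thmA}

A locally Noetherian normal scheme is reduced and quasi-separated, so Theorem~\ref{thmA} contains the main theorem of \cite{Yuj22a}. Non-emptiness in (2) is tacit there; it is needed because over the empty scheme all the categories coincide. The case $\bb=\emptyset$ of (3) is \cite[Theorem 1]{vDdB19}.

The proof is divided as follows.
\begin{itemize}
\item In Section \ref{sec:set}, we recognize spectra of fields and recover the points of each object.
\item In Section \ref{sec:top}, we recover the topology. The locus where two morphisms agree is locally closed, and every closed set is such a locus. A convergent sequence tells us which of these loci are closed.
\item In Section \ref{sec:reg}, we study objects $R$ such that morphisms to $R$ extend locally along regular monomorphisms. Such an object is locally a retract of an open subset of an affine space. If its fibers are irreducible of dimension one, this forces it to be smooth near any section.
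\item In Section \ref{sec:line}, we consider ring objects of this kind whose points with values in any field form a field. The action of such a ring on its tangent line at zero identifies it with $\bA^1_S$. This gives the structure sheaves, and Theorem \ref{thmA} follows.
\end{itemize}

Several ideas come from earlier work. The progression from points to topology to functions, the doubling of a scheme along a closed subscheme, and the formal passage from (1) to (3) appear in both \cite{vDdB19} and \cite{Yuj22a}. The test for fields by epimorphisms and the examples used for (2) are adapted from \cite{Yuj22a}. Our test for closed sets is a variant of \cite[Lemma 3.7]{vDdB19}, which is credited there mostly to de Jong. That lemma adjoins closed points, which must first be recognized; we adjoin intersections of open and closed sets instead. Reduction to the ring object $\bA^1$ is used by Aizenbud and Gal \cite{AG18} for schemes of finite type over $\mathbb{Q}$, and in \cite{Yuj22a}. Recognizing free algebras through a lifting property is a familiar device in universal algebra, and the corresponding problem for categories of rings goes back to Clark and Bergman \cite{CB73}. The first step of Lemma \ref{lem:smooth} follows the known proof that retracts of factorial domains are factorial (cf.\ \cite[\S1]{Cos77}), and the action of an algebraic ring on its tangent space is classical. What we have not seen elsewhere are the criteria in Propositions \ref{prop:closed} and \ref{prop:line}. No result of the papers just named is used in the proofs.

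\subsection*{Notations and Conventions}

Rings and ring objects are commutative and unital. We write $|X|$ for the topological space of a scheme $X$ and $k(x)$ for the residue field at $x$. A construction is \emph{category-theoretic} if it is expressed through objects, morphisms and composition alone, so that any equivalence of categories transports it. For an isomorphism $f\colon S\isom T$, we realize the base change $f^*Y$ as the scheme $Y$ with structure morphism $Y\to T\xrightarrow{f^{-1}}S$.

Besides the basic theory of smooth and \'etale morphisms and the fact that schemes are fppf sheaves, we use three standard results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A morphism with separated source is separated. A morphism with quasi-compact source and quasi-separated target is quasi-compact \cite[Tags 01KV, 03GI]{Stacks}.
\item\label{F2} A projective module over a local ring is free \cite{Kap58}.
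\item\label{F3} A morphism of smooth $S$-schemes that induces an isomorphism of relative cotangent spaces at a point is \'etale near that point \cite[17.11.2]{EGA}.
\end{enumerate}

From here through Reconstruction \ref{rec:sch}, we fix an admissible pair $(S,\bb)$ and put
\[
\cC=\Schb{S}.
\]
An $S$-scheme $V$ is \emph{permitted} if $V$ is reduced or $\red\notin\bb$. For any $S$-scheme $V$, let $h_V$ be the functor $\Hom_S(-,V)$ on $\cC$. A \emph{regular monomorphism} is an equalizer, in $\cC$, of two morphisms of $\cC$.

\section{The Underlying Set}\label{sec:set}

This section recovers the set of points of an object of $\cC$. We begin by checking that $\cC$ has enough objects.

\begin{lem}\label{lem:objects}
\leavevmode
\begin{enumerate}
\item A permitted $S$-scheme lies in $\cC$ if it is an affine scheme, or if it has an affine $S$-morphism to an object of $\cC$.
\item The scheme $S$ is terminal in $\cC$, and finite coproducts in $\cC$ are disjoint unions. The product of $X$ and $Y$ in $\cC$ is $X\times_SY$ if $\red\notin\bb$, and $(X\times_SY)_{\red}$ otherwise.
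\item If $V$ and $W$ are $S$-schemes and $V$ is permitted, then the map $\Hom_S(V,W)\to\Hom(h_V,h_W)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from \ref{F1} and admissibility, and from the fact that affine morphisms are quasi-compact and separated. Assertion (ii) holds because $\qcpt$, $\qsep$ and $\sep$ are preserved by finite disjoint unions, by finite products over $S$, and by reduction.

For (iii), let $\varphi\colon h_V\to h_W$ be given. The affine open subschemes of $V$ lie in $\cC$ by (i). Applying $\varphi$ to their inclusions gives morphisms to $W$ that are compatible with restriction, so they glue to a unique $f\colon V\to W$. For any $y\colon Y\to V$ with $Y\in\cC$, naturality shows that $\varphi(y)$ and $f\circ y$ agree on each affine open subscheme of $Y$ that maps into an affine open subscheme of $V$. Hence $\varphi(y)=f\circ y$.
\end{proof}

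\begin{lem}\label{lem:double}
Every closed subscheme $Z$ of an object $X\in\cC$ is the scheme-theoretic equalizer of two morphisms $X\rightrightarrows D$ of $\cC$.
\end{lem}

\begin{proof}
Let $\mathcal{I}$ be the ideal of $Z$, and let $D$ be the relative spectrum of the quasi-coherent algebra
\[
\{(a,b)\in\cO_X\times\cO_X \mid a-b\in\mathcal{I}\}.
\]
It is affine over $X$, and reduced if $X$ is, so $D\in\cC$. The two projections to $\cO_X$ define two sections $X\to D$. Their equalizer is cut out by the differences $a-b$, that is, by $\mathcal{I}$.
\end{proof}

\begin{lem}\label{lem:field}
A non-initial object $X\in\cC$ is the spectrum of a field if and only if every morphism to $X$ from a non-initial object is an epimorphism.
\end{lem}

\begin{proof}
Non-initial means non-empty. A morphism $\Spec k\to W$ is given by a point $w$ and an embedding $k(w)\to k$. Both are determined by its composite with any $Y\to\Spec k$ with $Y\neq\emptyset$. This proves necessity.

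Conversely, assume the condition, and let $z$ be a point of a closed subscheme $Z\subset X$. The two morphisms of Lemma \ref{lem:double} agree after composition with the epimorphism $\Spec k(z)\to X$. So they are equal, and $Z=X$. Thus $X$ has no non-empty proper closed subscheme. It is therefore reduced and has a single point.
\end{proof}

\begin{reconstruction}\label{rec:set}
For $X\in\cC$, consider all morphisms $p\colon P\to X$ in $\cC$ with $P$ the spectrum of a field. Let $\Pt(X)$ be their set of classes under the equivalence relation generated by $p\sim p\circ q$, where $q$ is a morphism between spectra of fields. Composition makes $\Pt$ a functor, and it is category-theoretic by Lemma \ref{lem:field}.

Taking the image of $p$ defines a natural map $\Pt(X)\to|X|$. It is bijective, because $\Spec k(x)\to X$ lies in $\cC$ and every $p$ with image $x$ factors through it. We use this bijection to identify the two sets.
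\end{reconstruction}

\section{The Underlying Topological Space}\label{sec:top}

We now describe the closed subsets of $\Pt(X)$ in terms of two category-theoretic families of subsets.

\begin{defi}
Let $Y\in\cC$.
\begin{enumerate}
\item A \emph{summand} of $Y$ is the image of $\Pt(Y_1)\to\Pt(Y)$ for some coproduct decomposition $Y\cong Y_1\amalg Y_2$ in $\cC$.
\item A \emph{coincidence set} in $Y$ is a set of the form
\[
\{[p]\in\Pt(Y)\mid u\circ p=v\circ p\}
\]
for two morphisms $u,v\colon Y\rightrightarrows W$ of $\cC$.
\end{enumerate}
\end{defi}

By Lemma \ref{lem:objects}, the summands are exactly the subsets that are both open and closed. The coincidence set of $u$ and $v$ underlies their scheme-theoretic equalizer, which is a base change of the diagonal of $W$ and hence is locally closed. Together with Lemma \ref{lem:double}, this gives
\begin{equation}\label{eq:sandwich}
\text{closed}\ \Longrightarrow\ \text{coincidence set}\ \Longrightarrow\ \text{locally closed}. \tag{$\dagger$}
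\end{equation}

\begin{prop}\label{prop:closed}
Let $X\in\cC$. A subset $E\subset|X|$ is closed if and only if, for every morphism $g\colon Y\to X$ of $\cC$ and every intersection $Z$ of summands of $Y$, the set $g^{-1}(E)\cup Z$ is a coincidence set.
\end{prop}

\begin{proof}
If $E$ is closed, then so is $g^{-1}(E)\cup Z$, and \eqref{eq:sandwich} applies.

For the converse, let $g\colon Y\to X$ be the affine morphism whose ring over an affine open $\Spec A\subset X$ is the ring of eventually constant sequences in $A$. This ring is reduced if $A$ is, so $Y\in\cC$. The $n$-th term and the limit of a sequence define sections $\sigma_n$ $(n\in\mathbb{N})$ and $\sigma_\infty$ of $g$. Each $\sigma_n(X)$ with $n\in\mathbb{N}$ is open and closed and is disjoint from $\sigma_\infty(X)$. Moreover, every open neighborhood of $\sigma_\infty(x)$ contains $\sigma_n(x)$ for all large $n$. Indeed, if the limit of an eventually constant sequence is non-zero at $x$, then so are almost all its terms.

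Put $Z=\bigcap_{n\in\mathbb{N}}(|Y|\setminus\sigma_n(X))$ and $L=g^{-1}(E)\cup Z$. By hypothesis and \eqref{eq:sandwich}, we have $L=\overline{L}\cap N$ for some open set $N$. Let $x\in\overline{E}$. Since $\sigma_\infty(x)\in Z\subset N$, there is an $n\in\mathbb{N}$ with $\sigma_n(x)\in N$. Since $\sigma_n(E)\subset L$, we also have $\sigma_n(x)\in\overline{L}$. Hence $\sigma_n(x)\in L$. This point is not in $Z$, so $x\in E$.
\end{proof}

\begin{reconstruction}\label{rec:top}
Let $\Sp(X)$ be the set $\Pt(X)$, with the subsets that satisfy the condition of Proposition \ref{prop:closed} as closed sets. Then $\Sp$ is a category-theoretic functor to $\uV$-small topological spaces, and the natural bijection $\Sp(X)\to|X|$ is a homeomorphism.
\end{reconstruction}

\section{Regular Monomorphisms}\label{sec:reg}

Functions on a subscheme extend locally to the ambient scheme. Here we express this property of $\bA^1_S$ inside $\cC$ and determine what it implies for an arbitrary object.

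\begin{lem}\label{lem:reg}
Closed immersions in $\cC$ are regular monomorphisms, and regular monomorphisms are immersions.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{lem:double}. Let $Z\to X$ be the equalizer in $\cC$ of $u$ and $v$. Let $E\subset X$ be their scheme-theoretic equalizer, replaced by its reduction if $\red\in\bb$. Then $h_Z\cong h_E$ over $h_X$. Both $Z$ and $E$ are permitted, so $Z\cong E$ over $X$ by Lemma \ref{lem:objects} (iii).
\end{proof}

\begin{defi}\label{def:ext}
Let $R,X\in\cC$. For an open set $V\subset\Sp(X)$, the functor $h_V$ of the corresponding open subscheme has a category-theoretic description: it is the subfunctor of $h_X$ formed by the morphisms with image in $V$. Put
\[
R_X(V)=\Hom(h_V,h_R).
\]
By Lemma \ref{lem:objects} (iii), this is $\Hom_S(V,R)$. So $R_X$ is a sheaf on $\Sp(X)$, and a morphism $f\colon X\to Y$ induces $f^{-1}R_Y\to R_X$ by composition.

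We say that $R$ has the \emph{extension property} if $i^{-1}R_X\to R_Z$ is surjective on stalks for every regular monomorphism $i\colon Z\to X$.
\end{defi}

For $R=\bA^1_S$ we have $R_X=\cO_X$, so $\bA^1_S$ has the extension property by Lemma~\ref{lem:reg}.

\begin{lem}\label{lem:retract}
Suppose that $R\in\cC$ has the extension property.
\begin{enumerate}
\item Every point of $R$ has an affine open neighborhood $\Spec B$, lying over an affine open $\Spec A\subset S$, such that $B$ is an $A$-algebra retract of a ring $A[x_\lambda\mid\lambda\in\Lambda]_f$. The set $\Lambda$ may be infinite.
\item The finite powers of $R$ in $\cC$ agree with its finite powers in $\Sch_{/S}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose an affine open neighborhood $W$ of the given point $w$, lying over an affine open $\Spec A\subset S$. Choose a closed immersion $W\to\bA^\Lambda_A$ over $A$. It is a morphism of $\cC$, hence a regular monomorphism. Extending the germ at $w$ of the inclusion $W\to R$ gives an $S$-morphism $\rho\colon N\to R$ on an open neighborhood $N$ of $w$ in $\bA^\Lambda_A$. After shrinking $N$, we may assume that $N$ is a principal open subset, that $\rho(N)\subset W$, and that $\rho$ is the inclusion on $W\cap N$.

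Let $N'=\rho^{-1}(W\cap N)$. This is a principal open subset of $N$, hence of $\bA^\Lambda_A$, and $W\cap N'=W\cap N$. Thus $\rho$ retracts $N'$ onto the affine open neighborhood $W\cap N$ of $w$.

(ii) We may assume that $\red\in\bb$, so that $S$ is reduced. By (i), each finite power of $R$ in $\Sch_{/S}$ is covered by open subschemes that are retracts of open subschemes of affine spaces over $S$. A retract of a reduced scheme is reduced. Now apply Lemma \ref{lem:objects} (ii).
\end{proof}

\begin{lem}\label{lem:smooth}
Suppose that $R\in\cC$ has the extension property and that all fibers of $|R|\to|S|$ are irreducible of dimension one. If $e\colon S\to R$ is a section, then some open neighborhood of $e(S)$ is smooth of relative dimension one over $S$.
\end{lem}

\begin{proof}
Fix $s\in S$. Lemma \ref{lem:retract} at the point $e(s)$ gives $A$-algebras
\[
B\subset Q=A[x_\lambda\mid\lambda\in\Lambda]_f
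\]
and a retraction $\pi\colon Q\to B$. We shall show that $B$ is smooth over $A$ after shrinking $\Spec A$ around $s$.

We may assume that $e$ maps $\Spec A$ into $\Spec B$. After translating the variables, the composite $Q\xrightarrow{\pi}B\xrightarrow{e^{\#}}A$ is evaluation at the origin. Let $J\subset Q$ be its kernel and let $I=J\cap B$, so that $B=A\oplus I$ and $\pi(J)=I$. As $f(0)$ is a unit, multiplication by $f$ does not change the order of vanishing of a polynomial at the origin. Hence $\bigcap_rJ^r=0$. Also $J/J^2$ is free on the $x_\lambda$, and $\pi$ makes $M=I/I^2$ a direct summand of it.

\smallskip
\emph{Step 1: $M\otimes_Ak(\fp)$ has dimension one for every prime $\fp$ of $A$.}
Let $(B',\fm)$ and $(Q',\fn)$ be the local rings at the origin of $B\otimes_Ak(\fp)$ and $Q\otimes_Ak(\fp)$. Then $M\otimes_Ak(\fp)=\fm/\fm^2$, and $\pi$ induces a local retraction $Q'\to B'$. The ring $Q'$ is a localized polynomial ring over a field, so it is factorial and $\bigcap_r\fn^r=0$. Its subring $B'$ is a domain. It has dimension one, since the rational point $e(\fp)$ is closed in an irreducible fiber of dimension one.

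Thus $\fm\neq0$ and $\bigcap_r\fm^r=0$, so there is a $v\in\fm\setminus\fm^2$. Since $\pi(\fn^2)=\fm^2$, we have $v\in\fn\setminus\fn^2$. Hence $v$ is irreducible, and so prime, in $Q'$. Applying $\pi$ shows that $vQ'\cap B'=vB'$. Therefore $vB'$ is a non-zero prime ideal, and it must be $\fm$.

\smallskip
\emph{Step 2: after shrinking $\Spec A$, the module $M$ has one generator.}
Choose $u\in I$ whose class in $M\otimes_Ak(s)$ is non-zero. Some coordinate of $u$ in the free module $J/J^2$ is non-zero at $s$, and we may assume that it is a unit. Then $M=Au\oplus M'$, where $Au$ is free of rank one and $M'$ is projective. By Step 1 all fibers of $M'$ vanish, so $M'=0$ by \ref{F2}.

\smallskip
\emph{Step 3: finitely many variables suffice.}
From $B=A\oplus I$ and $I=Au+I^2$ we get $B=A[u]+I^r$ for all $r\geq1$. Choose a finite set $\Lambda_0\subset\Lambda$ such that $f$ involves only the variables indexed by $\Lambda_0$ and $u$ lies in
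\[
Q_0=A[x_\lambda\mid\lambda\in\Lambda_0]_f\subset Q.
\]
Let $\theta\colon Q\to Q_0$ set the other variables equal to zero. It fixes $A[u]$ pointwise and maps $J^r$ into $J^r$. So for every $b\in B$ we have $b-\theta(b)\in\bigcap_rJ^r=0$. Hence $B\subset Q_0$, and $\pi$ retracts the smooth $A$-algebra $Q_0$ onto $B$.

As a retract of a formally smooth algebra, $B$ is formally smooth. It is also finitely presented, because the kernel of $\pi|_{Q_0}$ is generated by the elements $y-\pi(y)$, with $y$ running through a finite set of algebra generators of $Q_0$. So $B$ is smooth over $A$. The relative dimension is one by the hypothesis on the fibers.
\end{proof}

\section{The Affine Line}\label{sec:line}

In this last section we characterize the ring object $\bA^1_S$, recover the structure sheaves from it, and deduce the statements about equivalences of categories.

\begin{defi}\label{def:line}
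A \emph{line} is a ring object $R$ of $\cC$ such that
\begin{enumerate}[label=(\alph*)]
\item the ring $\Hom_{\cC}(P,R)$ is a field whenever $P$ is the spectrum of a field;
\item all fibers of $\Sp(R)\to\Sp(S)$ are irreducible of dimension one;
\item $R$ has the extension property.
\end{enumerate}
\end{defi}

This notion is category-theoretic by Lemma \ref{lem:field}, Reconstruction \ref{rec:top} and Definition \ref{def:ext}; recall that $S$ is the terminal object. The ring object $\bA^1_S$ is a line.

\begin{prop}\label{prop:line}
For every line $R$, there is exactly one isomorphism of ring objects $R\isom\bA^1_S$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:retract} (ii), $R$ is a ring scheme over $S$. By Lemma \ref{lem:smooth}, the zero section $e$ has an open neighborhood $U$ that is smooth of relative dimension one. In particular, the tangent sheaf $\mathcal{T}=(e^*\Omega_{R/S})^{\vee}$ is invertible.

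Let $Y$ be any $S$-scheme and $r\in R(Y)$. Multiplication by $r$ is an endomorphism $m_r$ of the $Y$-scheme $R\times_SY$ that fixes the zero section. Its differential there is an endomorphism of the invertible sheaf $\mathcal{T}_Y$, that is, an element $\chi(r)\in\Gamma(Y,\cO_Y)$. This is compatible with base change. We have $m_1=\id$, $m_{rr'}=m_r\circ m_{r'}$ and $m_{r+r'}=m_r+m_{r'}$, and the differential of the addition of $R$ is the addition of $\mathcal{T}$. So we obtain a homomorphism of ring schemes
\[
\chi\colon R\to\bA^1_S.
\]
If $\phi\colon R\isom\bA^1_S$ is an isomorphism of ring schemes, then it carries $m_r$ to multiplication by $\phi(r)$, so $\chi=\phi$. This proves uniqueness, and it remains to show that $\chi$ is an isomorphism. By condition (a), $\chi$ is injective on points with values in any field.

\smallskip
\emph{Step 1: $\chi$ is \'etale along $e$.}
Take a geometric point $\Spec k\to S$, and a local parameter $u$ at $0$ on the smooth curve $U_k$. Every neighborhood of $0$ in $U_k$ has infinitely many $k$-points, and $\chi$ is injective on them. Hence the expansion of $\chi$ at $0$ is non-zero:
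\[
\chi=cu^n+(\text{higher terms}),\qquad c\in k^\times,\quad n\geq1.
\]
For $r\in R(k)$, the definition of $\chi$ and its multiplicativity give
\[
u\circ m_r=\chi(r)u+(\text{higher terms}),\qquad \chi\circ m_r=\chi(r)\chi.
\]
Comparing coefficients of $u^n$ in the second identity yields $\chi(r)^n=\chi(r)$. Since $\chi(r)$ takes infinitely many values, $n=1$. By \ref{F3}, we may shrink $U$ around $e(S)$ so that $\chi|_U$ is \'etale.

\smallskip
\emph{Step 2: $\chi$ is a monomorphism.}
By injectivity on field-valued points, the kernel $K$ of $\chi$ has underlying set $e(S)\subset U$. Thus $K$ is \'etale over $S$. Its section $e\colon S\to K$ is then a surjective open immersion, so $K$ is the zero subgroup.

\smallskip
\emph{Step 3: $\chi$ is an epimorphism of fppf sheaves.}
The morphism
\[
U\times_SU\to\bA^1_S,\qquad (x,y)\mapsto\chi(x-y)=\chi(x)-\chi(y),
\]
factors through $\chi$. It is smooth, being an \'etale morphism to $\bA^2_S$ followed by subtraction. It is also surjective: at a geometric point $\Spec k\to S$, the set $\chi(U(k))$ has finite complement in $k$, so every element of $k$ is a difference of two of its members.

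\smallskip
By Steps 2 and 3, $\chi$ is an isomorphism of fppf sheaves, hence of schemes.
\end{proof}

\begin{reconstruction}\label{rec:sch}
For each line $R$ and each $X\in\cC$, the sheaf $R_X$ of Definition \ref{def:ext} is a sheaf of rings on $\Sp(X)$. By Proposition \ref{prop:line}, the lines form a non-empty $\uV$-small groupoid with exactly one isomorphism between any two objects. Taking the limit over this groupoid, define the ringed space
\[
X_{\uV}=\bigl(\Sp(X),\ \varprojlim\nolimits_R R_X\bigr).
\]
For $f\colon X\to Y$, let $f_{\uV}$ consist of $\Sp(f)$ and the maps $f^{-1}R_Y\to R_X$. The functor $X\mapsto X_{\uV}$ is category-theoretic, and its definition mentions neither $S$ nor $\bb$ other than through the category $\cC$.

The limit projects isomorphically onto its term at $R=\bA^1_S$. That term is $\cO_X$, and the maps induced on it by $f$ are the usual pull-backs of functions. Together with the homeomorphisms of Reconstruction \ref{rec:top}, this gives isomorphisms
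\[
\eta_X\colon X_{\uV}\isom X\qquad\text{with}\qquad\eta_Y\circ f_{\uV}=f\circ\eta_X.
\]
In particular, $X_{\uV}$ is a scheme and $f_{\uV}$ is a morphism of schemes. This proves Theorem \ref{thmA} (1).
\end{reconstruction}

We now let the admissible pair vary. Write $\Phi_{\bb/S}\colon\Schb{S}\to\Sch$ for the forgetful functor.

\begin{cor}\label{cor:equiv}
Let $(S,\bb)$ and $(T,\bc)$ be admissible, and let $F\colon\Schc{T}\to\Schb{S}$ be an equivalence. Then there is an isomorphism $f\colon S\isom T$ such that $F\cong f^*$ as functors to $\Sch_{/S}$.
\end{cor}

\begin{proof}
The equivalence $F$ transports each step of Reconstruction \ref{rec:sch}, and so gives isomorphisms $F(Y)_{\uV}\cong Y_{\uV}$ natural in $Y$. Combining them with $\eta$, we obtain an isomorphism $\alpha\colon\Phi_{\bb/S}\circ F\isom\Phi_{\bc/T}$.

As $F(T)$ is terminal, its structure morphism $b\colon F(T)\to S$ is an isomorphism. Put $f=\alpha_T\circ b^{-1}$. For an object $q\colon Y\to T$, the structure morphism of $F(Y)$ is $b\circ F(q)$, which equals $f^{-1}\circ q\circ\alpha_Y$ by naturality. Hence $\alpha_Y$ is an $S$-isomorphism $F(Y)\isom f^*Y$.
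\end{proof}

\begin{cor}\label{cor:labels}
Let $S$ and $T$ be non-empty quasi-separated schemes. If $\Schb{S}$ and $\Schc{T}$ are equivalent, then $\bb=\bc$.
\end{cor}

\begin{proof}
If $\red\in\bb$, then replacing $S$ by $S_{\red}$ does not change $\Schb{S}$, and likewise for $T$ and $\bc$. So we may assume that both pairs are admissible. Corollary \ref{cor:equiv} then shows that $\Schb{S}$ and $\Schc{S}$ are the same subcategory of $\Sch_{/S}$.

Let $k$ be a residue field of $S$. As $\Spec k\to S$ is a quasi-compact monomorphism, a $k$-scheme has one of our four properties over $S$ exactly when it has that property over $k$. Consider the following $k$-schemes.
\begin{itemize}
\item $\Spec k[\varepsilon]/(\varepsilon^2)$ fails only $\red$.
\item An infinite disjoint union of copies of $\Spec k$ fails only $\qcpt$.
\item $\bA^1_k$ with doubled origin fails only $\sep$.
\item $\Spec k[x_1,x_2,\dots]$ with doubled origin fails only $\qsep$ and $\sep$.
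\end{itemize}
Since $\bb$ does not contain both $\qsep$ and $\sep$, it is determined by which of these four schemes lie in $\Schb{S}$. The same holds for $\bc$.
\end{proof}

\begin{lem}\label{lem:rigid}
If $(S,\bb)$ is admissible, then the only automorphism of $\Phi_{\bb/S}$ is the identity.
\end{lem}

\begin{proof}
An automorphism $\alpha$ induces an automorphism of the ring-valued functor $X\mapsto\Gamma(X,\cO_X)$ on $\Schb{S}$. By Yoneda's lemma, this is an automorphism of the ring object $\bA^1_S$, which is the identity by Proposition \ref{prop:line}. Hence $\alpha_X=\id_X$ for affine $X$. For general $X$, apply naturality to the inclusions of the affine open subschemes.
\end{proof}

\begin{thm}\label{thm:main}
If $(S,\bb)$ and $(T,\bb)$ are admissible, then the functor
\[
\Isom(S,T)\to\ISOM(\Schb{T},\Schb{S}),\qquad f\mapsto f^*,
\]
is an equivalence of categories.
\end{thm}

\begin{proof}
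The functor is essentially surjective by Corollary \ref{cor:equiv}, and faithful because its source is discrete. Let $f,g\in\Isom(S,T)$ and let $\alpha\colon f^*\isom g^*$. Since
\[
\Phi_{\bb/S}\circ f^*=\Phi_{\bb/T}=\Phi_{\bb/S}\circ g^*,
\]
Lemma \ref{lem:rigid} shows that every $\alpha_Y$ is the identity on the underlying scheme. In particular, $\id_T$ is an $S$-morphism $f^*T\to g^*T$, which means that $f^{-1}=g^{-1}$. Thus $f=g$ and $\alpha=\id$, so the functor is full.
\end{proof}

\end{document}
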